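\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Movable Singularities\\ of the Conjugate Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fokas and Yang obtained new integrable ODEs from Painlev\'e I, II and IV by taking the value $h$ of the Hamiltonian as the independent variable. They solved these conjugate equations locally and expected them to lack the Painlev\'e property. We study the conjugate systems of all six Painlev\'e equations globally. For Painlev\'e I, II, IV and VI, with arbitrary parameters, we prove that movable branch points occur and that every movable singularity is algebraic, even if it is approached along a path of infinite length. Other singularities are confined to explicit sets of at most $0$, $1$, $1$ and $3$ finite points, respectively. For Painlev\'e III and V, in contrast, every point of the $h$-plane, with at most two exceptions, is an essential singularity of some solution.
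\end{abstract}

\section{Introduction}
The movable singularities of a nonlinear ODE can rarely be determined completely. We recall the following:
\begin{enumerate}
\item[(a)] Each Painlev\'e equation $P_J$ is a Hamiltonian system \cite{Ok0}. Its solutions $(p,q)$ are meromorphic on the universal cover $\tilde B$ of $B$, where $B=\C$ for $J=I,II,IV$, $B=\C\setminus\{0\}$ for $J=III,V$, and $B=\C\setminus\{0,1\}$ for $J=VI$ \cite{GLS}.
\item[(b)] An ODE has the \emph{quasi-Painlev\'e property} if its movable singularities are at worst algebraic. Classes of such equations were found by Shimomura \cite{Sh}, Filipuk and Halburd \cite{FH,FH2}, and Kecker \cite{Ke}. Their theorems concern continuation along paths of finite length.
\item[(c)] This restriction matters. In an example of Smith \cite{Sm}, paths of infinite length lead to non-algebraic singularities; see also \cite{FH}.
\item[(d)] The function $h(t)=H(p(t),q(t),t)$ satisfies an equation of second order and second degree \cite{Ok1,Ok3}. For $P_I$, $P_{II}$ and $P_{IV}$, Steinmetz \cite{St} used rescaling to study the cluster sets of $t^{-3/2}h$, $t^{-2}h$ and $t^{-3}h$. We borrow this technique, but we need the limits of $h$ itself.
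\end{enumerate}

Following Fokas and Yang \cite{FY}, solve $h=H(p,q,t)$ for $t=T(p,q,h)$. The \emph{conjugate system} $CP_J$ is
\begin{equation}
\frac{dp}{dh}=\frac{\partial T}{\partial q},\qquad \frac{dq}{dh}=-\frac{\partial T}{\partial p}.
\end{equation}
By a solution we mean a triple $(p,q,t)$, holomorphic in $h$, with $t=T\in B$. The solutions are obtained from those of $P_J$ by inverting a nonconstant function $h(t)$ locally. In \cite{FY}, $CP_I$, $CP_{II}$ and $CP_{IV}$ are derived, Lax pairs are constructed, and the initial value problem is solved locally. We know of no earlier global result on their singularities.

Continue a solution along a path, not necessarily rectifiable, up to but excluding its end point $h_*\in\C$. We call the end point \emph{algebraic} if $p,q,t$ are given there by convergent Laurent series in some root of $h-h_*$. Regular points and poles are included. For the Hamiltonians written below, and all values of their parameters, we prove:
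\begin{enumerate}
\item For $J=I,II,IV,VI$, every end point $h_*\notin\Sigma_J$ is algebraic, where
\[
\Sigma_I=\emptyset,\qquad \Sigma_{II}=\Sigma_{IV}=\{0\},\qquad \Sigma_{VI}=\{0,\sigma_0,\sigma_1\},
\]
and $\sigma_0,\sigma_1$ are given by \eqref{sigma}.
\item These four systems have movable branch points, which confirms the expectation in \cite{FY} that the Painlev\'e property is lost.
\item $CP_{III}$ and $CP_V$ have movable essential singularities, reached along paths of finite length.
\end{enumerate}

The continuation defines a path $\Gamma$ in $\tilde B$ on which $h(t)\to h_*$. We use two elementary facts.
\begin{enumerate}
\item[(F1)] If $t$ has a limit in $B$ along $\Gamma$, the end point is algebraic. Indeed, $\Gamma$ then converges in $\tilde B$, to a point where $p,q$ are meromorphic and $h$ is holomorphic and nonconstant.
\item[(F2)] If $B=\C$ and $t$ has no limit in $\C$, then $t\to\infty$. Otherwise $\Gamma$ would cluster on a nondegenerate continuum, on which $h=h_*$.
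\end{enumerate}

Section 2 treats Painlev\'e II, section 3 Painlev\'e I and IV, section 4 Painlev\'e VI, and section 5 Painlev\'e III and V. Section 6, which is independent of these, proves two general propositions used in sections 2--4. Section 7 discusses the scope of the results.

\paragraph{Notations} Unlike in \cite{FY}, a prime denotes $d/dt$, or $d/dz$ for functions of a rescaled variable $z$. A dot denotes $d/dx$, where $x=\log t$.

\section{The conjugate Painlev\'e II equation}
For $P_{II}$ we have
\[
H=\frac{p^2}{2}-\Big(q^2+\frac t2\Big)p-bq,\qquad T=p-2q^2-\frac{2h+2bq}{p}.
\]
As shown in \cite{FY}, $CP_{II}$ is equivalent to
\begin{equation}\label{CP2}
\frac{d^2p}{dh^2}=4+\frac{8h}{p^2}-\frac{4b^2}{p^3}.
\end{equation}
Put $v=h'$ and $w=h''$. Hamilton's equations give $v=-p/2$ and $w=-pq-b/2$, and hence
\begin{equation}\label{sig}
w^2=-4v^3+\Lambda v^2+2\mu v+\nu,\qquad w'=-6v^2+\Lambda v+\mu,
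\end{equation}
with
\begin{equation}\label{c2}
\Lambda=-2t,\qquad \mu=h,\qquad \nu=b^2/4.
\end{equation}
The second equation in \eqref{sig} preserves the first. Conversely, every solution of \eqref{sig} with $w\not\equiv0$ arises from a solution of Hamilton's equations \cite{Ok3}.

\begin{proposition}\label{P2}
Continue a solution of $CP_{II}$ along any path ending at $h_*\neq0$. Then the end point is algebraic. Either $p$ is holomorphic and nonzero there, or
\begin{equation}\label{branch}
p^2\sim\pm4b\,(h-h_*)\quad(b\neq0),\qquad p^3\sim-36h_*(h-h_*)^2\quad(b=0).
\end{equation}
Every $h_*\ne0$ is a branch point of this form for some solution.
\end{proposition}

\paragraph{Proof.}
Proposition \ref{drift}, with $k=1/2$, excludes $t\to\infty$. By (F2) and (F1), $t$ tends to some $t_*\in\C$ and the end point is algebraic. The function $p=-2v$ is holomorphic at $t_*$. If $v(t_*)\ne0$, then $p$ is holomorphic in $h$ and nonzero.

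Suppose $v(t_*)=0$ and put $\tau=t-t_*$. By \eqref{sig}, $w(t_*)=\pm b/2$. If $b\ne0$, then $h-h_*\sim\pm b\tau^2/4$ and $p\sim\mp b\tau$. If $b=0$, then $w'(t_*)=h_*$, so $h-h_*\sim h_*\tau^3/6$ and $p\sim-h_*\tau^2$. This gives \eqref{branch}. The initial data $(h,v,w)=(h_*,0,b/2)$ realise such a point. \hfill$\square$

\medskip
The local solution of the initial value problem in \cite{FY} is therefore global.

\begin{proposition}\label{global}
\begin{enumerate}
\item[(i)] Every solution of $CP_{II}$ can be continued along every path in $\C\setminus\{0\}$, if the continuation is allowed to pass through algebraic points.
\item[(ii)] A solution has finitely many branches if and only if it comes from a rational solution of $P_{II}$, as do those in \cite[section 3.1]{FY}.
\end{enumerate}
\end{proposition}

\paragraph{Proof.}
(i) We must lift the path through $h(t)$. Lifts exist locally, because $h$ is locally a power map. A lift defined on a half-open parameter interval converges, by (F2) and Proposition \ref{drift}, and so it can be prolonged.

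(ii) If $h(t)$ is transcendental, Picard's theorem shows that it has infinitely many local inverses near a generic value. These are continuations of one another. Since $T$ is rational, $(p,q)$ has infinitely many branches. If $h(t)$ is rational, so are $p=-2h'\not\equiv0$ and $q=(p'-b)/(2p)$, and there are finitely many branches. \hfill$\square$

\begin{remark}\rm
The value $0$ is a true exception for $b=0$. Let $y''=2y^3+sy$, with $y\sim\mathrm{Ai}(s)$ as $s\to+\infty$ \cite{HM}. Then $h=-2^{-1/3}\int_s^\infty y^2$, with $s=-2^{-1/3}t$, satisfies \eqref{sig} and \eqref{c2}. As $t\to-\infty$, it tends to $0$ faster than any power of $t$.
\end{remark}

\section{Conjugate equations of Painlev\'e I and IV}
For $P_I$ we have $H=\frac12p^2-2q^3-tq$ and $T=(\frac12p^2-2q^3-h)/q$.

\begin{proposition}
For $CP_I$, every end point $h_*\in\C$ is algebraic. Every $h_*\ne0$ is a branch point of some solution.
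\end{proposition}

\paragraph{Proof.}
Here $h'=-q$, $h''=-p$ and $h'''=-6h'^2-t$. Suppose that $t\to\infty$ on $\Gamma$, and choose $t_n\to\infty$ on $\Gamma$. The functions
\[
\eta_n(z)=t_n^{-1/4}\big(h(t_n+t_n^{-1/4}z)-h_*\big)
\]
satisfy $\eta_n'''=-6\eta_n'^2-1-t_n^{-5/4}z$. They tend to $0$ on arcs from $0$ to $|z|=1/2$. The free term does not tend to $0$, which contradicts Proposition \ref{resc}. Now apply (F2) and (F1).

The data $q=0$, $p^2=2h_*$ give a simple critical point of $h(t)$ with $q'\ne0$. Thus $q$ has a square-root branch point at $h_*$. \hfill$\square$

\medskip
For $P_{IV}$ we have
\[
H=qp(p-q-t)-a_2q-a_1p,\qquad T=p-q-\frac{a_2}{p}-\frac{a_1}{q}-\frac{h}{pq}.
\]

\begin{proposition}
For $CP_{IV}$, every end point $h_*\ne0$ is algebraic. Every $h_*\neq0$ is a branch point of some solution.
\end{proposition}

\paragraph{Proof.}
We have $v=h'=-pq$. With $A_1=p(pq-a_1)$ and $A_2=q(pq+a_2)$, Hamilton's equations give $w=h''=-A_1-A_2$ and $h-tv=A_1-A_2$. Hence
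\[
w^2=(h-tv)^2-4v(v+a_1)(v-a_2).
\]
Differentiating and dividing by $w$, we obtain \eqref{sig} with
\[
\Lambda=t^2-4(a_1-a_2),\qquad \mu=2a_1a_2-th,\qquad \nu=h^2.
\]
Both equations are polynomial identities in $(p,q,t)$, so they also hold when $w\equiv0$. The first assertion follows from Proposition \ref{drift} with $k=1$, together with (F2) and (F1).

The converse stated after \eqref{c2} also holds here \cite{Ok3}. The data $(h,v,w)=(h_*,0,h_*)$ give a simple critical point of $h(t)$. Then $t(h)$ is branched at $h_*$, and so is $(p,q)$, because $T$ is rational. \hfill$\square$

\begin{remark}\rm
Proposition \ref{global}(i) holds, with the same proof, for $CP_I$ in $\C$ and for $CP_{IV}$ in $\C\setminus\{0\}$. For $a_1=0$, $a_2=1$ the value $0$ is a true exception, as is seen by letting $t\to i\infty$ in the solution
\[
q=-h,\qquad p=t-h,\qquad h=e^{t^2/2}\Big/\int_0^te^{s^2/2}\,ds .
\]
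\end{remark}

\section{The conjugate Painlev\'e VI equation}
Let $g=t(t-1)$. The Hamiltonian of $P_{VI}$ \cite{Ok0}, with the usual $\theta-1$ renamed $\theta$, is given by
\begin{align*}
gH={}&q(q-1)(q-t)p^2+\ka(q-t)\\
&-\{\ka_0(q-1)(q-t)+\ka_1q(q-t)+\theta q(q-1)\}p .
\end{align*}
Thus $gH=tv-u$, where in this section
\[
v=-q(q-1)p^2+\{\ka_0(q-1)+\ka_1q\}p-\ka,\qquad u=qv+\theta q(q-1)p .
\]
The conjugate Hamiltonian is a root of $hT^2-(h+v)T+u=0$. Define
\begin{equation}\label{sigma}
\sigma_0=\frac{\theta\ka}{\ka_0+\theta},\qquad \sigma_1=-\frac{\theta\ka}{\ka_1+\theta}.
\end{equation}
If $\ka_0+\theta=0$, put $\sigma_0=\ka+\theta\ka_1$ instead. If $\ka_1+\theta=0$, put $\sigma_1=-\ka-\theta\ka_0$ instead.

\begin{proposition}\label{P6}
For $CP_{VI}$, every end point $h_*\notin\{0,\sigma_0,\sigma_1\}$ is algebraic. All but finitely many $h_*\in\C$ are branch points of some solution.
\end{proposition}

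\subsection{The equations for the $h$-function}
Along a solution, $v=(gh)'$, $u=tv-gh$ and $u'=tv'$. Put $w=gv'=u_qv_p-u_pv_q$. In the present variables, Okamoto's equation \cite{Ok1} and its derivative read
\begin{equation}\label{sig6}
w^2=P(u,v),\qquad 2gw'=tP_u+P_v,
\end{equation}
where
\[
P=\big[(\ka_0+\ka_1)u-\ka_0v-\theta(v+\ka)\big]^2-4u(v+\ka)(u-v-\theta\ka_1).
\]
To check this, put $m=q(q-1)p$. The point $(q,m)$ lies on the line $vq+\theta m=u$ and on the conic
\[
C:=m^2-\{\ka_0(q-1)+\ka_1q\}m+(v+\ka)q(q-1)=0.
\]
Moreover $w=\theta C_q-vC_m$, where the derivatives are taken at fixed $v$. So $w^2$ is the discriminant of the quadratic $s\mapsto C(u/v+\theta s,-vs)$, which equals $P$. The second equation follows by differentiation. Being a polynomial identity in $(p,q,t)$, it holds for all solutions.

\subsection{Proof of Proposition \ref{P6}}
Assume $h_*\notin\{0,\sigma_0,\sigma_1\}$. The map
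\[
(t,q,p,h,\ka_0,\ka_1)\mapsto(1-t,1-q,-p,-h,\ka_1,\ka_0)
\]
is a symmetry which reduces the case $t\to1$ to the case $t\to0$. By (F1), three cases remain.

\paragraph{Case 1: $t$ has no limit on the Riemann sphere.}
The cluster set of $t$ is then a nondegenerate continuum, so it contains a point $t_*\in B$. Choose $t_n\to t_*$ on $\Gamma$. For small fixed $\epsilon$, Proposition \ref{resc} applies to $\eta_n(z)=h(t_n+\epsilon z)-h_*$ and the second equation of \eqref{sig6}. It shows that the constant $h_*$ satisfies this equation.

For this constant, $u=h_*t^2$, $v=h_*(2t-1)$ and $w=2h_*g$. As $t\to\infty$, the left side is $O(t^3)$ and the right side is $-20h_*^2t^4+O(t^3)$. Hence $h_*=0$, a contradiction.

\paragraph{Case 2: $t\to0$.}
In the variable $x=\log t$,
\[
v=(2t-1)h+(t-1)\dot h,\qquad u=t\{th+(t-1)\dot h\},\qquad w=(t-1)\dot v,
\]
and $2(t-1)\dot w=tP_u+P_v$. Proposition \ref{resc} applies to $h(x_n+z)-h_*$ for any sequence $x_n$ tending to the end of $\Gamma$. Hence $\dot h,\ddot h\to0$ on $\Gamma$, and $(u,v,w)\to(0,-h_*,0)$. Therefore
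\[
0=P(0,-h_*)=\big[(\ka_0+\theta)h_*-\theta\ka\big]^2 .
\]
Since $h_*\neq\sigma_0$, we must have $\ka_0+\theta=\theta\ka=0$. In that case $P=uR$, where
\[
R=(\ka_0+\ka_1)^2u-4(v+\ka)(u-v-\theta\ka_1),\qquad R(0,-h_*)=4h_*(h_*-\sigma_0)\ne0 .
\]
Near the tail of $\Gamma$, put $\psi=R^{1/2}$ and $\phi=w/\psi$. Then $u=\phi^2$, and \eqref{sig6} gives
\begin{equation}\label{deg}
\dot\phi=\frac{t\psi}{2(t-1)},\qquad \dot v=\frac{\phi\psi}{t-1},\qquad \dot\psi=\frac{\phi\,(tR_u+R_v)}{2(t-1)} .
\end{equation}
We show that this solution is holomorphic at $t=0$.

Let $M=1+|v|+|\psi|$. On $\Gamma$ we have $\phi\to0$, and $M<M_0$ for some $M_0$. Since $R_u$ and $R_v$ are affine in $(u,v)$, there is $C\geq1$ such that
\[
|\dot M|\le C|\phi|M,\qquad |\dot\phi|\le C|t|M\qquad(|t|\le\tfrac12,\ |\phi|\le1).
\]
Start at a point $t_0$ on or near the tail of $\Gamma$ and move radially towards $0$. As long as $C|\phi|\le1/2$, we have $M\le M_0|t_0/t|^{1/2}$, and hence
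\[
|\phi(t)-\phi(t_0)|\le2CM_0|t_0| .
\]
So the condition $C|\phi|\le 1/2$ persists, and $\phi$ has a radial limit $\phi_0$, locally uniformly in $\log t_0$. This limit is holomorphic in $\log t_0$ and invariant under real translations. It is therefore constant along the tail of $\Gamma$, and the last inequality shows that $\phi_0=0$.

On one fixed ray we now have $\phi=O(|t|^{1/2})$. Hence $M$ is bounded, $v$ and $\psi$ have limits, and
\[
\frac{\phi}{t}=\frac1t\int_0^t\frac{\psi(s)\,ds}{2(s-1)} .
\]
Insert this in the equations for $dv/dt$ and $d\psi/dt$, and integrate from $0$. For small $|t|$, the resulting integral equations define a contraction in the supremum norm, both for continuous functions on the ray and for holomorphic functions on a disc. Thus $\phi$, $v$, $\psi$ and $h=(tv-\phi^2)/g$ are holomorphic at $t=0$.

By \eqref{deg}, $\phi\not\equiv0$. So the Jacobian $w=\phi\psi$ of the polynomial map $(q,p)\mapsto(u,v)$ does not vanish identically on the solution. Consequently $p$ and $q$ are algebraic over the field of meromorphic germs at $t=0$, that is, they are Puiseux series in $t$. Since $t$ is a Puiseux series in $h-h_*$, the end point is algebraic.

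\paragraph{Case 3: $t\to\infty$.}
We show that this case is impossible. Put $Y=(t-1)h$, so that
\begin{equation}\label{Ygrow}
Y=h_*e^x(1+o(1))\to\infty\quad\text{on }\Gamma .
\end{equation}
We have $u=t\dot Y$, $v=Y+\dot Y$ and $w=(t-1)(\dot Y+\ddot Y)$. With $S=1+|Y|+|\dot Y|$, equations \eqref{sig6} become
\begin{equation}\label{Yeq}
\begin{aligned}
(1-1/t)^2(\ddot Y+\dot Y)^2&=-4\dot Y^2(Y+\dot Y)+O(S^3/t)+O(S^2),\\
\dddot Y&=-6\dot Y^2-4Y\dot Y+O(S^2/t)+O(S+|\ddot Y|).
\end{aligned}
\end{equation}
The $O$-terms are polynomials in $Y,\dot Y,\ddot Y$ with bounded holomorphic coefficients. Consider the rescalings
\[
F(z)=\rho^{-1}\big(Y(x+z/\rho)-Y(x)\big).
\]
Suppose that the equations and initial data of a sequence of such functions converge, and that the limiting solution is meromorphic in $\C$. Then the sequence converges locally uniformly away from the poles of the limit. This follows from continuous dependence along paths, since $Y$ is single-valued in a right half-plane.

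\emph{Step 1.} Take subarcs $\Gamma_n$ of $x$-diameter $1$ tending to the end of $\Gamma$, and let $x_n$ minimise $|\dot Y|$ on $\Gamma_n$. We claim that $\dot Y(x_n)/Y(x_n)$ is bounded.

If not, rescale at $x_n$ with $\rho^2=-\dot Y(x_n)$. By \eqref{Yeq}, a subsequence converges to a solution of
\[
F'''=-6F'^2,\qquad F''^2=-4F'^3,\qquad F'(0)=-1 .
\]
Thus $F'=-(z\pm1)^{-2}$, and $|F'|\le1/4$ on $|z|=3$. The rescaled arcs meet this circle, which contradicts the minimality of $|\dot Y(x_n)|$.

\emph{Step 2.} Let $K_0\geq1$ bound $\tanh$ and its derivative outside the discs of radius $1/2$ about their poles. Choose $K\ge2K_0$ with $|\dot Y(x_n)|\le K|Y(x_n)|$ for all $n$. Call $x$ \emph{moderate} if $Y(x)$ is finite and $|\dot Y(x)|\le K|Y(x)|$. Write $\ell=|Y(x)|^{-1/2}$ and $K_1=K_0+\sqrt{1+K}+1$. We claim the following.
\begin{quote}
$(*)$ Fix $L$. Let $x$ be moderate, with $|t|$ and $|Y(x)|$ sufficiently large. Then every arc of diameter at least $2\ell$ in the disc of radius $L\ell$ about $x$ contains a moderate point $\tilde x$ with $|Y(\tilde x)/Y(x)-1|\le K_1\ell$.
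\end{quote}
Suppose that this fails along a sequence, and rescale with $\rho^2=-Y(x)$. By \eqref{Yeq}, a subsequence converges to a solution of
\[
F'''=4F'-6F'^2,\qquad F''^2=4F'^2(1-F'),\qquad F(0)=0,\quad |F'(0)|\le K .
\]
So $F\equiv0$, or $F=\tanh(z-z_0)+\tanh z_0$ with $|\tanh z_0|^2\le1+K$. Each rescaled arc has diameter at least $2$, so it contains a point outside the disjoint discs of radius $1/2$ about the poles. There the limit satisfies $|F'|\le K_0$ and $|F|\le K_1-1$. These points eventually have the properties required in $(*)$, a contradiction.

\emph{Step 3.} Fix $L>4$, and let $x_n^*$ be a later point of $\Gamma$ with $|x_n^*-x_n|=1$. We move from $x=x_n$ along the straight segment to $x_n^*$, through moderate points. While $|x_n^*-x|>(L-2)\ell$, apply $(*)$ to the part of $[x,x_n^*]$ whose distance from $x$ lies between $(L-4)\ell$ and $(L-2)\ell$, and move to $\tilde x$.

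Each step has length at least $(L-4)\ell$ and changes $\log Y$ by at most $2K_1\ell$. The total change of $\log Y$ is thus at most $2K_1/(L-4)$. In particular $(*)$ remains applicable, and the process stops after finitely many steps.

Now apply $(*)$ to the subarc of $\Gamma$ which starts at $x_n^*$ and ends on first reaching distance $2\ell$ from it. We obtain a point $\tilde x_n\in\Gamma$ with
\[
|\tilde x_n-x_n|\to1,\qquad \big|\log\big(Y(\tilde x_n)/Y(x_n)\big)\big|\le\frac{2K_1}{L-4}+o(1).
\]
Since $|e^\zeta-1|>1/4$ for $|\zeta|=1$, this contradicts \eqref{Ygrow} when $L$ is large.

\paragraph{Branch points.}
The maps $(q,p)\mapsto(u,v)$ and $(t_0,h_*)\mapsto(t_0^2h_*,(2t_0-1)h_*)$ are dominant. So, for $(t_0,h_*)$ outside an algebraic curve, we can choose initial data at $t_0$ with $(u,v)=(t_0^2h_*,(2t_0-1)h_*)$. They give $h=h_*$ and $h'=0$.

Now $w^2=P(u,v)$ is a cubic in $h_*$. After enlarging the curve, we therefore have $w\ne0$ and $h''=(w-2gh_*)/g^2\neq0$. The first inequality implies $(p',q')\ne(0,0)$. Hence $p$ or $q$ has a square-root branch point at $h_*$. \hfill$\square$

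\section{Conjugate equations of Painlev\'e III and V}
Up to normalisation, the Hamiltonians \cite{Ok0} of the nondegenerate equations $P_{III}$ and $P_V$ are $H=K_1+K_0/t$, where
\begin{align*}
P_{III}:\quad&K_1=(1-q^2)p+cq,\qquad K_0=qp(qp-a),\\
P_V:\quad&K_1=qp,\\
&K_0=q(q-1)^2p^2-\{\ka_0(q-1)^2+\theta q(q-1)\}p+\ka(q-1).
\end{align*}
In both cases $T=K_0/(h-K_1)$ is rational. Oscillating solutions near $t=\infty$, of the kind used below, are classical; see \cite{Ta,Yo}. We prove directly what we need about them.

\begin{proposition}
Let $h_*\ne0$ for $CP_{III}$, and $h_*\notin\{0,\ka_0\}$ for $CP_V$. There is a solution which can be continued along a path of finite length ending at $h_*$, and for which $q$ has no limit, finite or infinite, along this path.
\end{proposition}

\paragraph{Proof.}
There are canonical variables in which $K_1=c_0+\omega\hat q\hat p$ and $K_0$ is holomorphic for $|\hat q|<1$, $\hat p\in\C$. For $P_V$ these are $q,p$ themselves, with $(c_0,\omega)=(0,1)$. For $P_{III}$ they are
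\[
\hat q=\frac{q-1}{q+1},\qquad \hat p=\frac{(q+1)^2p-c(q+1)}{2},\qquad (c_0,\omega)=(c,-2).
\]
Put $I=\hat q\hat p$ and $I_*=(h_*-c_0)/\omega$. Let $\mathcal D$ be the compact set $1/4\le|\hat q|\le3/4$, $|I-I_*|\le1$. In $\mathcal D$,
\[
h'=-K_0/t^2=O(t^{-2}),\qquad (\log\hat q)'=\omega+f(\hat q,I)/t,
\]
where $f=\hat q^{-1}\partial K_0/\partial\hat p$. Expanding in a Laurent series, write $f(\hat q,I_*)=f_0+\omega\hat q\,dG/d\hat q$, with $f_0$ constant and $G$ holomorphic in $0<|\hat q|<1$. Then
\[
\Theta=\log\hat q-\omega t-f_0\log t-G(\hat q)/t
\]
satisfies $\Theta'=O((I-I_*)/t)+O(t^{-2})$ in $\mathcal D$.

For real $s\ge s_0\gg1$, define $t(s)$ by $\omega t+f_0\log t=is$. Then $|t|\asymp s$ and $dt/ds=O(1)$. For $s_1>s_0$, start at $t(s_1)$ with $\hat q=e^{is_1}/2$, $I=I_*$, and integrate backwards. As long as the solution stays in $\mathcal D$, we obtain successively
\begin{equation}\label{osc}
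h=h_*+O(1/s),\qquad I=I_*+O(1/s),\qquad \hat q=\tfrac12e^{is}\big(1+O(1/s)\big).
\end{equation}
The constants do not depend on $s_0$ or $s_1$. So, if $s_0$ is large, the solution stays in $\mathcal D$ down to $s_0$. Let $s_1\to\infty$ along a sequence for which the values at $s_0$ converge. The limiting solution satisfies \eqref{osc} for all $s\ge s_0$.

Its $h$-function is not constant. Otherwise $K_0\equiv0$ on the solution, and by \eqref{osc}, $K_0$ would vanish on the curve $I=I_*$, $0<|\hat q|<1$. For $P_V$, on this curve,
\[
K_0=h_*(h_*-\ka_0)(q-1)^2/q+(\ka-\theta h_*)(q-1)\not\equiv0 .
\]
For $P_{III}$, the function $qp=q(h_*-cq)/(1-q^2)$ is nonconstant on this curve, so again $K_0\not\equiv0$.

Deform the path $t(s)$ slightly, so as to avoid the isolated zeros of $h'$. Its image under $h$ ends at $h_*$ and has finite length, because $h'=O(t^{-2})$. The conjugate solution is holomorphic along this image, and $q$ has no limit by \eqref{osc}. \hfill$\square$

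\section{Asymptotic values of the $h$-function}
The first proposition shows that smallness of a solution on an arc forces smallness of its derivatives, however long the arc is.

\begin{proposition}\label{resc}
Let $\eta_n$ be meromorphic in $|z|<1$ and satisfy
\[
\eta_n'''=\sum_{i+2j+3l\le4}c^{(n)}_{ijl}(z)\,\eta_n^i(\eta_n')^j(\eta_n'')^l,
\]
where the coefficients are holomorphic and uniformly bounded. Suppose that $\sup_{\gamma_n}|\eta_n|\to0$ for some arcs $\gamma_n$ joining $0$ to $|z|=1/2$. Then $\eta_n'(0)\to0$, $\eta_n''(0)\to0$, and $c_{000}^{(n)}\to0$ uniformly near $0$.
\end{proposition}

\paragraph{Proof.}
Put
\[
\rho_n=\max\big(1,|\eta_n'(0)|^{1/2},|\eta_n''(0)|^{1/3}\big),\qquad F_n(z)=\rho_n^{-1}\eta_n(z/\rho_n).
\]
The equation for $F_n$ has the coefficients $\rho_n^{i+2j+3l-4}c^{(n)}_{ijl}(z/\rho_n)$. These are uniformly bounded, and so are the initial data. By Cauchy's theorem, the $F_n$ are holomorphic and uniformly bounded in a fixed disc about $0$.

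The arcs $\rho_n\gamma_n$ meet every small circle about $0$. So every limit function has a zero on each such circle and vanishes identically. Thus $F_n\to0$ near $0$, together with all derivatives.

If $\rho_n>1$, then $|F_n'(0)|=1$ or $|F_n''(0)|=1$. Hence $\rho_n=1$ and $F_n=\eta_n$ for large $n$, and the assertions follow. \hfill$\square$

\medskip
For $P_{II}$ and $P_{IV}$, rescaling is not enough, since every constant solves the limiting equation. We have to detect a slow drift $h\propto t^k$ beneath fast oscillations. The underlying idea is that of an adiabatic invariant, familiar in Painlev\'e asymptotics since Boutroux.

\begin{proposition}\label{drift}
Let $k\in\{\frac12,1\}$, and let $\Lambda(t)$ be a polynomial of degree $2k$. Let $\mu(t,h)$ and $\nu(h)$ be polynomials, with $\mu$ affine in $h$ and
\[
\mu/\Lambda=-kh/t+O(t^{-2})\qquad(t\to\infty,\ h\text{ bounded}).
\]
Let $h$ be meromorphic in $\C$, and let $v=h'$, $w=h''$ satisfy \eqref{sig}. If $h\to h_*\in\C$ along a path $\Gamma$ tending to $\infty$, then $h_*=0$.
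\end{proposition}

\paragraph{Proof.}
Put $\la=\Lambda^{1/2}$, for a local branch, and $N=|v/\la|+|w/\la^2|$.

\emph{Step 1.} For any sequence $t_n\to\infty$ on $\Gamma$, Proposition \ref{resc} applies to $\eta_n(z)=h(t_n+z/\la(t_n))-h_*$. Hence $N\to0$ along $\Gamma$.

\emph{Step 2.} Let $\mathcal R$ be the region where $|t|$ is large, $|h-h_*|\le1$ and $N\le1$. All estimates below are uniform in $\mathcal R$. Let $r=(\Lambda-4v)^{1/2}$ be the root close to $\la$, and define
\[
f_1=\frac{4\la}{r(\la+r)^2},\qquad f_2=\frac{2}{r(\la+r)},\qquad X_\pm=w\pm rv,
\]
\[
Z_\pm=f_1X_\pm,\qquad W=h-f_2w .
\]
We have $f_j=\Lambda^{-1}(1+O(v/\Lambda))$. Hence $N\asymp|Z_+|+|Z_-|$ and $W-h=O(N)$.

We first differentiate as if $\Lambda$ were constant, so that $r'=-2w/r$. With $E=2\mu v+\nu$, equations \eqref{sig} give
\[
X_+X_-=E,\qquad X_\pm'=\pm\frac{3r^2-\la^2}{2r}X_\pm+\mu,
\]
\[
\frac{f_1'}{f_1}=\frac{2w(\la+3r)}{r^2(\la+r)},\qquad \frac{f_2'}{f_2}=\frac{2w(\la+2r)}{r^2(\la+r)} .
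\]
Using $wX_\pm=\pm rvX_\pm+E$, $w^2=r^2v^2+E$ and $4v=\la^2-r^2$, we find
\[
Z_\pm'=\pm\la Z_\pm+f_1\Big(\mu+\frac{2(\la+3r)E}{r^2(\la+r)}\Big),\qquad
W'=-f_2\Big(\mu+\frac{2(\la+2r)E}{r^2(\la+r)}\Big).
\]
Since $\Lambda'/\Lambda=O(1/t)$, the dependence of $\Lambda$ on $t$ adds $O(N/t)$ to each right side. Also $E/\Lambda^2=O(N/t)+O(t^{-2})$. Therefore
\begin{equation}\label{nf}
Z_\pm'=\pm\la Z_\pm+O(1/t),\qquad W'=\frac{kh}{t}+O(N/t)+O(t^{-2}).
\end{equation}

\emph{Step 3.} Take $t_n\to\infty$ on $\Gamma$, and introduce the coordinate
\[
\xi=\frac1{t_n\la(t_n)}\int_{t_n}^t\la\,dt .
\]
As a function of $t/t_n$, it converges to $((t/t_n)^{k+1}-1)/(k+1)$. So it is a conformal coordinate on a disc $|\xi|<\delta_0$ independent of $n$, and there $dt/t=(1+O(\xi))\,d\xi$.

Fix a small $\delta<\delta_0$. Let $\Gamma_n$ be the part of $\Gamma$ from $t_n$ up to the first point $\xi_n$ with $|\xi_n|=\delta$. Below, $C$ denotes constants independent of $\delta$ and $n$.

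Consider the parallel lines $\mathrm{Re}(t_n\la(t_n)\xi)=\mathrm{const}$. On these, $\la\,dt$ is purely imaginary. By \eqref{nf}, $|Z_\pm|$ and $W$ are then Lipschitz functions of $\xi$ along these lines, with constant $C$, as long as the solution stays in $\mathcal R$.

Since $\Gamma_n$ is connected, every point of the radius $[0,\xi_n]$ is joined to a point of $\Gamma_n$ by a segment of such a line. This segment lies in $|\xi|\le\delta$ and has length at most $2\delta$. On $\Gamma_n$ we have $N=o(1)$ and $W=h_*+o(1)$. Hence, along the segment,
\begin{equation}\label{small}
N+|h-h_*|\le C\delta+o(1).
\end{equation}
For small $\delta$ and large $n$, the solution therefore cannot leave $\mathcal R$. So \eqref{small} holds on the whole radius.

We integrate the equation for $W$ along this radius:
\[
W(\xi_n)-W(0)=kh_*\xi_n+O(\delta^2)+o(1).
\]
Both end points lie on $\Gamma$, so the left side tends to $0$. Thus $k|h_*|\le C\delta$ for every small $\delta$, and $h_*=0$. \hfill$\square$

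\section{Conclusions}
The six conjugate Painlev\'e systems fall into two classes. Those of $P_I$, $P_{II}$, $P_{IV}$ and $P_{VI}$ have the quasi-Painlev\'e property along arbitrary paths, so Smith's phenomenon does not occur for them. Those of $P_{III}$ and $P_V$ fail to have it even along paths of finite length. All six inherit Lax pairs through the construction of \cite[section 5]{FY}, so the existence of such a pair does not distinguish the two classes.

The results refer to the Hamiltonians written above, which for $P_I$, $P_{II}$ and $P_{IV}$ are those of \cite{FY}. A change of gauge $H\mapsto H+f(t)$, or of the time variable, produces a different conjugate system. We have not treated these, nor the degenerate forms of $P_{III}$ and $P_V$. We have shown that $\Sigma_{II}$ and $\Sigma_{IV}$ cannot be reduced for particular parameters, but we do not claim that the sets $\Sigma_J$ are minimal for all parameters.

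\end{document}
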